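\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}} \newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}} \newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}} \newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}} \newcommand{\CO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ff}{\mathfrak{f}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Frob}{\mathrm{Frob}} \newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
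\numberwithin{equation}{section}

\begin{document}

\title{A short proof that maximal Eisenstein ideals are cuspidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren proved, for odd $N$, that a maximal ideal of the Hecke algebra of $J_0(N)$ which is prime to $6N$ lies in the support of the cuspidal subgroup exactly when its Galois representation is reducible. We give a short proof, valid for every $N$. It rests on one congruence between a cusp form and an Eisenstein series, and it requires no computation of periods, orders or indices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N\geq1$, and let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$ over $\BQ$. The classes of the degree-zero divisors supported on the cusps form the \emph{cuspidal subgroup} $\CC_N$, which is finite by the Manin--Drinfeld theorem. If $\widetilde N^2$ is the largest square dividing $N$, then all cusps are rational over $\BQ(\mu_{\widetilde N})$ (see \S1.3 of \cite{St}). Hence
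\begin{equation}\label{inclusion}
\CC_N\subseteq\CJ_N:=J_0(N)(\BQ(\mu_{\widetilde N}))_{\mathrm{tor}}.
\end{equation}
Both groups are modules over the Hecke algebra $\BT_0(N)$ generated by the operators $T_\ell$ for all primes $\ell$, including those dividing $N$. A maximal ideal $\fm$ of $\BT_0(N)$ is \emph{Eisenstein} if its Galois representation $\rho_\fm$ is reducible. For such an ideal, $\CC_N[\fm]\neq0$ has been proved
\begin{itemize}
\item for prime $N$ by Mazur \cite{M}, and for square-free $N$ by Yoo \cite{Y1}; away from $6N$, the square-free case also follows from the work of Ribet and Wake \cite{RW};
\item by Yoo \cite{Y2} when $\rho_\fm$ contains the trivial character and the residue characteristic $q$ is odd with $q^2\nmid N$;
\item for odd $N$ and $\fm$ prime to $6N$ by Ren \cite{Ren}; see also the later work \cite{BKM}.
\end{itemize}
For the related problem of whether all torsion points are cuspidal, see the recent preprints \cite{Lu,NNWZZ}. We give a new proof of the main theorem of \cite{Ren}, in which the parity of $N$ plays no role.

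\begin{thm}\label{main}
For every $N\geq1$ and every maximal ideal $\fm$ of $\BT_0(N)$ whose residue characteristic does not divide $6N$, the following conditions are equivalent:
\begin{enumerate}
\item $\CC_N[\fm]\neq0$;
\item $\CJ_N[\fm]\neq0$;
\item $\fm$ is Eisenstein.
\end{enumerate}
\end{thm}

The substance is the implication $(3)\Rightarrow(1)$, which we prove in two steps. After the preliminaries of \S2, we show in \S3 and \S4 that a cuspidal eigenform $f$ belonging to $\fm$ is congruent to an Eisenstein series $E$ of level $N$, modulo a prime $\lambda$. The residues of $E$ then lie in $\lambda$. In \S5 we observe that if $t\in\BT_0(N)$ kills $\CC_N$, then $tE$ is a combination, with coefficients in $\lambda$, of logarithmic derivatives of modular units. These have integral Fourier expansions, so $tf\equiv tE\equiv0$ and $t\in\fm$.

Ren's proof decomposes the Hecke algebra along a filtration by old subvarieties and bounds the conductor of the characters in $\rho_\fm$. It then finds the periods of an Eisenstein eigenform, using twisted $L$-values and the indivisibility of Bernoulli numbers, and deduces the structure of a cuspidal group and the index of an Eisenstein ideal. This yields quantitative information that our proof does not, but none of these steps is needed for Theorem~\ref{main}.

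The argument closest to ours is that of Ribet and Wake for square-free $N$. The idea of bounding the annihilator of $\CC_N$ through the integrality of modular units is theirs, and builds on Stevens \cite{St2}. They apply it by way of the duality between Hecke algebras and lattices of modular forms. We apply it to a single series $E$, which need not be an eigenform. We can therefore construct $E$ at a high level and average it down to level $N$, and this is why no conductor bound appears.

The comparison of Euler factors in \S3 is standard; compare \cite{BM}, \S4 of \cite{Ren} and \S3 of \cite{RW}. To exclude the non-modular Eisenstein series of weight two, both \cite{Ren} and \cite{RW} quote a theorem on newforms of square-free level (see \cite{Y3}). We prove the elementary Lemma~\ref{levelone} instead, which also takes care of the constant term. It combines Mazur's descent to level one (\S II.5 of \cite{M}) with Sturm's norm argument \cite{Stu}.

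\medskip
\textbf{Notations}: We put $\fq=e^{2\pi iz}$. For $g$ of weight $w$ and $\gamma=\sm abcd\in\SL_2(\BZ)$, we put $(g|\gamma)(z)=(cz+d)^{-w}g(\gamma z)$. The level one forms $E_4,E_6\in1+\fq\BZ[[\fq]]$ and $\Delta\in\fq+\fq^2\BZ[[\fq]]$ are the usual ones, so $E_4^3-E_6^2=1728\Delta$. We write $G_p$ for a decomposition group at $p$ in $G_\BQ=\Gal(\overline\BQ/\BQ)$, and $\Frob_p$ for an arithmetic Frobenius element.

\section{Preliminaries}

\textbf{2.1. }Fix a prime $q\nmid6N$ and an isomorphism $\BC\simeq\overline\BQ_q$. Let $\CO\subset\BC$ be the resulting valuation ring, $\lambda$ its maximal ideal, and $k=\CO/\lambda\simeq\overline\BF_q$. A Fourier series is \emph{integral} if its coefficients lie in $\CO$. For integral series, $g\equiv h$ means that all coefficients of $g-h$, including the constant term, lie in $\lambda$. We identify a modular form with its expansion at $\infty$.

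We use the boundedness of denominators and the $\fq$-expansion principle in the following form (see \S VII.3 of \cite{DR}, in particular Corollaire 3.12, and \S1.6 of \cite{K}). Let $g$ be a modular form of any weight on $\Gamma(M)$, where $q\nmid M$, and let $\gamma\in\SL_2(\BZ)$.
\begin{itemize}
\item[(Q1)] If $g\neq0$, then some scalar multiple of $g$ is integral and $\not\equiv0$.
\item[(Q2)] If $g$ is integral, then so is $g|\gamma$. If $g\equiv0$, then $g|\gamma\equiv0$.
\end{itemize}

\medskip
\textbf{2.2. }Let $M_2(M)=S_2(M)\oplus\CE_2(M)$ be the Hecke-stable decomposition of the weight two forms on $\Gamma_0(M)$ into cusp forms and Eisenstein series. The space $\CE_2(M)$ consists of the forms orthogonal to $S_2(M)$ under the Petersson product.

For a primitive Dirichlet character $\chi$ of conductor $\ff$, with complex conjugate $\overline\chi$, define $E_\chi=\sum_{n\geq0}e_n\fq^n$ by
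\[
\sum_{n\geq1}e_nn^{-s}=L(\chi,s)L(\overline\chi,s-1),
\]
with $e_0=-1/24$ for the trivial character $\chi=\one$ and $e_0=0$ otherwise. This series is integral. Whenever $d\ff^2\mid M$, we have by Theorem 4.6.2 of \cite{DS}
\begin{equation}\label{eis}
E_\chi(dz)\in\CE_2(M)\ \text{ if }\chi\neq\one,\qquad\quad dE_\chi(dz)-E_\chi(z)\in\CE_2(M)\ \text{ if }\chi=\one.
\end{equation}

\medskip
\textbf{2.3. }A form $g\in M_2(N)$ defines a differential $\omega_g=2\pi i\,g(z)\,dz$ on $X_0(N)$, holomorphic except for at most simple poles at the cusps. Its residue at the cusp $\gamma\infty$ is the width of that cusp times the constant term of $g|\gamma$. With $w_N$ the Atkin--Lehner involution, put
\[
\delta(g):=\sum_{x\text{ cusp}}\Res_x(\omega_g)\,[w_Nx].
\]
This divisor has complex coefficients and degree zero, and it vanishes exactly when $g\in S_2(N)$.

Let $\alpha,\beta$ be the two projections of the $\ell$-th Hecke correspondence, so that $T_\ell$ acts on divisors as $\beta_*\alpha^*$ and on differentials as $\alpha_*\beta^*$. Taking residues commutes with pullback and trace, and $w_N$ conjugates a Hecke correspondence into its transpose. Therefore
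\begin{equation}\label{equivariance}
\delta(T_\ell g)=T_\ell\,\delta(g)\qquad\text{for every prime }\ell.
\end{equation}

\section{Basic properties of maximal Eisenstein ideals}

From now on $\fm$ is a maximal ideal of $\BT_0(N)$ whose residue field $\kappa(\fm)$ has characteristic $q$. The representation $\rho_\fm:G_\BQ\to\GL_2(\kappa(\fm))$ is the semisimple one, unramified outside $Nq$, in which $\Frob_\ell$ has characteristic polynomial $X^2-T_\ell X+\ell$ for all $\ell\nmid Nq$ (Proposition 5.1 of \cite{Ri}). Its determinant is the mod $q$ cyclotomic character $\epsilon_q$.

\begin{defn}
The ideal $\fm$ is \textbf{Eisenstein} if $\rho_\fm$ is reducible.
\end{defn}

The completion of $\BT_0(N)$ at $\fm$ is non-zero, finite and free over $\BZ_q$, so it has a ring homomorphism to $\CO$. This gives a normalized integral eigenform $f=\sum a_n\fq^n\in S_2(N)$ for all of $\BT_0(N)$, with
\begin{equation}\label{ideal}
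\fm=\{t\in\BT_0(N):tf\equiv0\}.
\end{equation}
It also embeds $\kappa(\fm)$ in $k$, and we put $\rho=\rho_\fm\otimes k$. Let $f_0$ be the newform associated with $f$, of level $N_0\mid N$. We recall the standard local properties of $\rho$.
\begin{itemize}
\item[(G1)] If $a_q\equiv0$, then $\rho|_{G_q}$ is irreducible. Otherwise it has as a constituent the unramified character $\Frob_q\mapsto a_q$ (Fontaine and Deligne; Theorems 2.6 and 2.5 of \cite{E}).
\item[(G2)] If $p\nmid N_0q$, then $\rho$ is unramified at $p$ and $\Frob_p$ has characteristic polynomial $X^2-a_p(f_0)X+p$. If $p\,\|\,N_0$, then $\rho|_{G_p}$ has as a constituent the unramified character $\Frob_p\mapsto a_p(f_0)$ (Theorem 3.1(a),(e) of \cite{DDT}).
\end{itemize}

\begin{lem}\label{eigenvalues}
If $\fm$ is Eisenstein, then there is a primitive Dirichlet character $\chi$, of conductor dividing a power of $N$, such that
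\begin{enumerate}
\item $a_p\equiv\chi(p)+p\overline\chi(p)$ for each prime $p\nmid N$;
\item $a_p\equiv b_p$ for some $b_p\in\{0,\chi(p),p\overline\chi(p)\}$, for each prime $p\mid N$.
\end{enumerate}
\end{lem}
\begin{proof}
The representation $\rho$ is a sum of two characters. By (G1) we can write $\rho=\psi\oplus\psi^{-1}\epsilon_q$, where $\psi$ is unramified at $q$ and $\psi(\Frob_q)\equiv a_q$. Let $\chi$ be the Teichm\"uller lift of $\psi$. It is unramified outside $N$ and satisfies (1), including at $p=q$.

Let $p\mid N$ and suppose that $a_p\not\equiv0$. By newform theory \cite{AL}, either $p\nmid N_0$ and $a_p$ is a root of $X^2-a_p(f_0)X+p$, or $p\,\|\,N_0$ and $a_p=a_p(f_0)$. In both cases (G2) shows that one of $\psi$ and $\psi^{-1}\epsilon_q$ is unramified at $p$ and sends $\Frob_p$ to $a_p$. This proves (2).
\end{proof}

\section{An Eisenstein series attached to a maximal Eisenstein ideal}

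\textbf{4.1. }The series $E_\one$ is not modular, and it has a non-zero constant term. The following lemma handles both difficulties.

\begin{lem}\label{levelone}
Let $q\nmid M$ and $h\in M_2(M)$. If $h\equiv a+bE_\one$ for some $a,b\in\CO$, then $h\equiv0$.
\end{lem}
\begin{proof}
Replacing $M$ by a power, we may assume that $M\equiv1\pmod q$. By \eqref{eis},
\[
g(z):=h(z)+b\bigl(ME_\one(Mz)-E_\one(z)\bigr)
\]
lies in $M_2(M)$. Since $g(z)\equiv a+bE_\one(Mz)$, we have $g(z/M)\equiv h(z)$. Both sides are forms on $\Gamma(M)$. The left side is fixed by $\sm1011$ and the right side by $\sm1101$. These matrices generate $\SL_2(\BZ)$, so (Q2) gives
\[
h|\gamma\equiv h\qquad\text{for all }\gamma\in\SL_2(\BZ).
\]

Let $c$ be the constant term of $h$, and let $F$ be either $h^2-c^2E_4$ or $h^3-c^3E_6$. Put $P=\prod F|\gamma$, the product over the $n$ cosets in $\Gamma_0(M)\backslash\SL_2(\BZ)$. Then $P\equiv F^n$, and $F$ has no constant term, so the coefficients of $1,\fq,\dots,\fq^{n-1}$ in $P$ lie in $\lambda$. On the other hand $P$ has level one and weight less than $12n$. It is therefore a linear combination of monomials $\Delta^iE_4^{x_i}E_6^{y_i}=\fq^i+\cdots$ with distinct exponents $i<n$. Solving successively for the coefficients of this combination, we get $P\equiv0$, and hence $F\equiv0$.

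Thus $h^2\equiv c^2E_4$ and $h^3\equiv c^3E_6$, so that $1728c^6\Delta\equiv h^6-h^6=0$. As $q\geq5$, we get $c\in\lambda$. Then $h^2\equiv0$, and so $h\equiv0$.
\end{proof}

\medskip
\textbf{4.2. }We can now construct the congruence.

\begin{prop}\label{congruence}
If $\fm$ is Eisenstein, then $f\equiv E$ for some $E\in\CE_2(N)$.
\end{prop}
\begin{proof}
Take $\chi$ and the $b_p$ from Lemma~\ref{eigenvalues}, and let $\ff$ be the conductor of $\chi$. Each denominator below is either $1$ or a factor of its numerator, so
\[
\prod_{p\mid N}\frac{(1-\chi(p)p^{-s})(1-\overline\chi(p)p^{1-s})}{1-b_pp^{-s}}=\sum_{d\mid N^2}r_dd^{-s}\qquad\text{with }r_d\in\CO.
\]
The Dirichlet series of $G:=\sum_d r_dE_\chi(dz)$ is
\[
\prod_{p\mid N}(1-b_pp^{-s})^{-1}\prod_{p\nmid N}\bigl(1-(\chi(p)+p\overline\chi(p))p^{-s}+p^{1-2s}\bigr)^{-1}.
\]
By Lemma~\ref{eigenvalues}, it is congruent factor by factor to that of $f$. Hence $f\equiv G+a$, where $-a\in\CO$ is the constant term of $G$.

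Let $M$ be a power of $N$ divisible by $N^2\ff^2$. We first find $G'\in\CE_2(M)$ with $G'\equiv f$. If $\chi\neq\one$, then $a=0$ and we take $G'=G$, by \eqref{eis}. If $\chi=\one$, we put $b=\sum_d r_d/d\in\CO$ and take
\[
G':=G-bE_\one=\sum_d\frac{r_d}{d}\bigl(dE_\one(dz)-E_\one(z)\bigr)\in\CE_2(M).
\]
Then $f-G'\equiv a+bE_\one$, so $f\equiv G'$ by Lemma~\ref{levelone}.

The index of $\Gamma_0(M)$ in $\Gamma_0(N)$ is $M/N$, which is prime to $q$. By (Q2), we have $G'|\gamma\equiv f|\gamma=f$ for $\gamma\in\Gamma_0(N)$. So the average
\[
E:=\frac NM\sum_{\gamma\in\Gamma_0(M)\backslash\Gamma_0(N)}G'|\gamma\ \in M_2(N)
\]
is congruent to $f$. It is orthogonal to $S_2(N)$ because $G'$ is, so it lies in $\CE_2(N)$.
\end{proof}

\section{Proof of the main theorem}

A \emph{modular unit} is a non-zero meromorphic function $u$ on $X_0(N)(\BC)$ whose divisor is supported on the cusps. Its logarithmic derivative $\cD(u):=\frac{\fq}{u}\frac{du}{d\fq}$ lies in $M_2(N)$. Since $\omega_{\cD(u)}=du/u$, we have $\delta(\cD(u))=w_N\operatorname{div}(u)$. The next lemma is known (compare \cite{St2} and \S4 of \cite{RW}), and we include a proof.

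\begin{lem}\label{units}
For every modular unit $u$, the form $\cD(u)$ is an integral Eisenstein series.
\end{lem}
\begin{proof}
For $g\in S_2(N)$ we have $\frac{du}u\wedge\overline{\omega_g}=d(\log|u|^2\cdot\overline{\omega_g})$. Its integral over $X_0(N)(\BC)$ is zero by Stokes' theorem, since a circle of radius $r$ around a cusp contributes $O(r|\log r|)$. Hence $\cD(u)\in\CE_2(N)$.

For large $n$, both $u\Delta^n$ and $u^{-1}\Delta^n$ are modular forms. By (Q1) they have scalar multiples $g_+$ and $g_-$ which are integral and $\not\equiv0$. The product $g_+g_-=c\Delta^{2n}$ is then integral and $\not\equiv0$, because $k[[\fq]]$ is a domain. So $c\in\CO^\times$. As $c$ is the product of the leading coefficients of $g_+$ and $g_-$, these are units as well. Thus the scalar multiple $g_+/\Delta^n$ of $u$ lies in $\fq^m\CO[[\fq]]^\times$ for some $m\in\BZ$, and $\cD(u)$ is integral.
\end{proof}

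\begin{prop}\label{annihilator}
If $f\equiv E$ for some $E\in\CE_2(N)$, then $\fm$ contains the annihilator of $\CC_N$ in $\BT_0(N)$.
\end{prop}
\begin{proof}
Applying (Q2) to $E-f$, we find
\[
\delta(E)=\delta(E-f)=\sum_{x\text{ cusp}}c_x\bigl([x]-[\infty]\bigr)\qquad\text{with all }c_x\in\lambda.
\]
Suppose that $t\in\BT_0(N)$ kills $\CC_N$. Write $t$ as a polynomial over $\BZ$ in the $T_\ell$, and let this polynomial act on divisors and on $M_2(N)$. Each cuspidal divisor $t([x]-[\infty])$ is principal, so it equals $w_N\operatorname{div}(u_x)=\delta(\cD(u_x))$ for some modular unit $u_x$. By \eqref{equivariance}, the forms $tE$ and $\sum c_x\cD(u_x)$ have the same image under $\delta$. Both are Eisenstein series, so they are equal. The $T_\ell$ preserve congruences and the $\cD(u_x)$ are integral, whence
\[
tf\equiv tE=\sum_x c_x\cD(u_x)\equiv0.
\]
By \eqref{ideal}, $t\in\fm$.
\end{proof}

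\textbf{Proof of Theorem~\ref{main}: }The implication $(1)\Rightarrow(2)$ follows from \eqref{inclusion}.

Assume (2). The group $G_\BQ$ acts on the non-zero finite-dimensional space $\CJ_N[\fm]\otimes_{\kappa(\fm)}k$ through an abelian quotient, so it has a common eigenvector, with character $\psi$, say. For $\ell\nmid Nq$, the Eichler--Shimura relation $\Frob_\ell^2-T_\ell\Frob_\ell+\ell=0$ on $J_0(N)[q]$ gives
\[
T_\ell=\psi(\Frob_\ell)+\ell\,\psi(\Frob_\ell)^{-1}\qquad\text{in }k.
\]
By the theorems of Chebotarev and Brauer--Nesbitt, $\rho\simeq\psi\oplus\psi^{-1}\epsilon_q$. A stable line of $\rho$ is an eigenline of complex conjugation, whose eigenvalues $1$ and $-1$ are distinct. It is therefore defined over $\kappa(\fm)$, and (3) holds.

Assume (3). By Propositions~\ref{congruence} and~\ref{annihilator}, the ideal $\fm$ lies in the support of $\CC_N$. Since $\CC_N$ is finite, $\CC_N[\fm]\neq0$, which is (1). \qed

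\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BKM} D. Banerjee, N. Kumar and D. Majumdar, \emph{Cuspidal subgroups associated with non-rational Eisenstein maximal ideals}, arXiv:2111.07747.

\bibitem{BM} N. Billerey and R. Menares, \emph{Strong modularity of reducible Galois representations}, arXiv:1604.01173.

\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular Functions of One Variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A First Course in Modular Forms}, Graduate Texts in Math. \textbf{228}, Springer, 2005.

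\bibitem{E} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem{K} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Modular Functions of One Variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{Lu} E. Lupoian, \emph{Torsion subgroups of Jacobians of intermediate modular curves}, arXiv:2612.18787.

\bibitem{M} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{Ren} Y. Ren, \emph{Maximal Eisenstein ideals and cuspidal subgroups of modular Jacobian varieties}, arXiv:1908.10537.

\bibitem{Ri} K. A. Ribet, \emph{On modular representations of $\Gal(\overline\BQ/\BQ)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

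\bibitem{RW} K. A. Ribet and P. Wake, \emph{Another look at rational torsion of modular Jacobians}, arXiv:2206.05321.

\bibitem{St} G. Stevens, \emph{Arithmetic on Modular Curves}, Progress in Math. \textbf{20}, Birkh\"auser, 1982.

\bibitem{St2} G. Stevens, \emph{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{291} (1985), 519--550.

\bibitem{Stu} J. Sturm, \emph{On the congruence of modular forms}, in Number Theory (New York, 1984--1985), Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem{Y1} H. Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, arXiv:1502.01571.

\bibitem{Y2} H. Yoo, \emph{On rational Eisenstein primes and the rational cuspidal groups of modular Jacobian varieties}, arXiv:1510.03016.

\bibitem{Y3} H. Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, arXiv:1409.8342.

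\end{thebibliography}

\end{document}
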